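\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{note}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Greedy}{\textsc{Greedy}}
\newcommand{\Choose}{\textsc{Choose}}

\title{Beyond $2-\sqrt2$ for Maximum Matching in Two Passes Over Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study maximum matching in the semi-streaming model with edges arriving in
  adversarial order.  Our main result is a deterministic two-pass
  $0.602$-approximation algorithm for general graphs.  The best previous ratio
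  was $2-\sqrt2\approx 0.585$, obtained by Konrad~\cite{konrad} for bipartite
  graphs and by Azarmehr, Behnezhad, and Roghani~\cite{abr} for general graphs;
  the latter authors asked whether it can be beaten.  With three passes we get
  ratio $0.636$ for general graphs, where $5/8$ was known for bipartite graphs
  and $2-\sqrt2$ for general graphs.  With five passes we exceed $2/3$.  The
  algorithms use $O(n\log n)$ bits, constant time per edge during a pass, and
  polynomial time after each pass.  We do not determine the optimal two-pass
  ratio, which is known to be at most $8/9$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In the semi-streaming model of Feigenbaum et al.~\cite{fgnbm}, an algorithm
reads the edges of an $n$-vertex graph in an order that it does not control, and
it has $O(n\operatorname{polylog} n)$ bits of memory.  One pass suffices to
build a maximal matching, which has at least half the maximum size.  Assadi,
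Jiang, and Xiang~\cite{ajx1,ajx2} recently proved that no one-pass algorithm has
a better constant ratio.  So two passes is the first case in which the best
ratio is unknown.

Konrad, Magniez, and Mathieu~\cite{kmm} showed that a second pass helps.  Kale
and Tirodkar~\cite{kt} raised the ratio to $1/2+1/16$ for triangle-free graphs
and $1/2+1/32$ for general graphs.  Konrad~\cite{konrad} reached $2-\sqrt2$ for
bipartite graphs in 2018, and Azarmehr, Behnezhad, and Roghani~\cite{abr} later
reached it, up to an arbitrarily small loss, for all graphs.  The record has
stayed there, even for bipartite graphs (see~\cite{ajx2}).  Konrad and
Naidu~\cite{kn21} showed that it is tight for a natural family of algorithms
that augment a maximal matching, and~\cite{abr} asks for either a better
algorithm or a proof that none exists.  We give a better algorithm.

\paragraph{Technical overview:}
Our algorithms store $O(n)$ edges and return a maximum matching among them.
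Think first of a bipartite graph, so that the output is as large as a minimum
fractional vertex cover of the stored edges.  We prove several upper bounds on
$2\mu(G)$, twice the optimum.  Each is a sum of vertex costs, and the cost of a
vertex depends on its value $t$ in a fractional cover.  If a combination of
these bounds, with weights adding up to $\alpha$, charges at most $2t$ for value
$t$, then the ratio is at least $\alpha$.

The only operation on the stream is a greedy flow in which a vertex can send $a$
units and receive one unit.  In the first pass, such a flow gives, for every
cutoff $s$, a bound with cost $(1+a)\one[t>s]+(1+1/a)\one[t>1-s]$.  We use
several values of $a$ in parallel.  Before the second pass we solve a convex
program, which assigns each vertex a value.  For a threshold $m$, we can then
pay $1$ for each sender of value above $m$ and each receiver of value above
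$1-m$, and run a flow on the others.  The resulting cost is
$\min\{1,t/m\}+\min\{1,t/(1-m)\}$.  This is steep near $0$ and flat near $1$, so
it leaves room under the line $2t$ that the first-pass bounds can fill.  The
single threshold $m=1/2$ gives exactly $2-\sqrt2$.  We gain by using several
thresholds, each with its own effect on the slope, and by adding one flow that
is restricted according to which vertices were saturated in the first pass.

For general graphs, we let each edge carry only a tiny amount of flow, and we
allow the cover to violate edges at a price that the Tutte--Berge formula can
pay.

\paragraph{Our results:}
Table~\ref{tab:1} compares our ratios with earlier ones.  The two-pass result is
Theorem~\ref{thm:two}, and the results for more passes are in
Theorem~\ref{thm:multi}.  All our algorithms are deterministic, and they work
even if the order of the edges changes between passes.  Unlike the algorithms
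of~\cite{kt}, they need a polynomial-time computation after each pass, and the
constant in their space bound is large.

The statement one would most like is the exact two-pass ratio, and we fall short
of it.  We show that it is at least $0.602$; the best upper bound known is
$8/9$~\cite{kn24}.  We do not claim that our constants are the best that the
method allows.

\begin{table}[h]
  \caption{Approximation ratios.  Arbitrarily small losses in earlier results
    are omitted.}
  \label{tab:1}
  \begin{center}
    \begin{tabular}{|l|l|l|l|}
      \hline
      Problem & Kale and Tirodkar~\cite{kt} & Best previous & This work\\
      \hline\hline
      Bipartite two-pass & $0.5625$ & $0.585$~\cite{konrad} & $0.602$\\
      Triangle-free two-pass & $0.5625$ & $0.585$~\cite{abr} & $0.602$\\
      General two-pass & $0.531$ & $0.585$~\cite{abr} & $0.602$\\
      \hline
      Bipartite three-pass & $0.6$ & $0.625$~\cite{kns} & $0.636$\\
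      Triangle-free three-pass & $0.6$ & $0.611$~\cite{fs} & $0.636$\\
      General three-pass & $0.550$ & $0.585$~\cite{abr} & $0.636$\\
      \hline
    \end{tabular}
  \end{center}
\end{table}

\subsection{Related Work}
Greedy subgraphs with different degree bounds on the two sides appear in the
second pass of many earlier algorithms~\cite{kmm,ehm,kt,bksw}.  Azarmehr et
al.~\cite{abr} dealt with odd sets by taking large capacities and using each
edge only once, and we do the same.  Feldman and Szarf~\cite{fs} were the first
to improve the two-pass ratio with a first pass that is not a maximal matching;
they obtained $7/13$ for general graphs.  Our use of several capacity ratios is
related to the matching skeleton of Goel, Kapralov, and Khanna~\cite{gkk}, which
splits a bipartite graph according to expansion.

A $(1-\eps)$-approximation is possible in $O(1/\eps^2)$ passes.  This is due to
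Assadi, Liu, and Tarjan~\cite{alt} for bipartite graphs and to
Terao~\cite{terao} for general graphs; see also Chen~\cite{chen}.  Steering a
pass by a cover of the edges stored so far is central to the algorithms of
Assadi~\cite{assadi} and Terao~\cite{terao}.  The two terms of our penalty $P_H$
occur in Terao's budget and energy functions, and Lemma~\ref{lem:tb} is a
variant of a lemma of his.

One-pass lower bounds were developed in~\cite{gkk,kapralov} and completed
in~\cite{ajx1,ajx2}.  Konrad and Naidu~\cite{kn24} ruled out ratios above $8/9$
in two passes, and Liu et al.~\cite{lnns} ruled out ratios above $1-3^{-p}$ in
$p$ passes.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation and states the guarantee that our
procedures will satisfy.  Section~\ref{sec:greedy} analyzes one greedy flow, and
Section~\ref{sec:choose} gives the computation between passes.  The main result
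is in Section~\ref{sec:two}.  Section~\ref{sec:multi} shows how to add further
passes.

\section{Preliminaries}
\label{sec:prelim}
The input is a simple graph $G=(V,E)$ with $n$ vertices and at least one edge.
For $H\subseteq E$, let $\mu(H)$ be the size of a maximum matching in $H$, and
write $\mu=\mu(E)$.  An edge $uv$ has two \emph{arcs}, $(u,v)$ and $(v,u)$; the
arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$.  Fix a maximum matching
$M^*$ of $G$, and let $A^*$ be the set of its $2\mu$ arcs.  No two arcs of $A^*$
have the same tail, and no two have the same head.

For $r,x\in[0,1]^V$ and $S\subseteq V$, write
\[
  r(S)=\sum_{v\in S}r_v,\qquad \bar r=\sum_{v\in V}(1-r_v),\qquad
  r\cdot x=\sum_{v\in V}r_vx_v,\qquad \{x>s\}=\{v:x_v>s\}.
\]
The \emph{deficit} of an edge is $d_x(uv)=\max\{0,1-x_u-x_v\}$, and $d_x(H)$ is
the total deficit of the edges in $H$.  For a small rational constant
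$\delta>0$, define the \emph{penalty}
\[
  P_H(x)=\max\{d_x(M): M\subseteq H\text{ is a matching}\}+\delta\,d_x(H).
\]
It is convex in $x$, and it does not decrease when edges are added to $H$.

An arc $(u,v)$ is \emph{$s$-open} under $x$ if $x_u<s$ and $x_v<1-s$.  Let
$N_x(H,s)$ be the number of $s$-open arcs of edges in $H$.  We always integrate
over $s$ in the end, so we assume that neither $s$ nor $1-s$ is an entry of $x$.
The arc $(u,v)$ is $s$-open on an interval of length $d_x(uv)$, and it is
$s$-open exactly when $(v,u)$ is $(1-s)$-open.  This gives the following.

\begin{note}\label{obs:open}
  $\int_0^1N_x(H,s)\,ds=2d_x(H)$ and $\int_{1/2}^1N_x(H,s)\,ds=d_x(H)$.
\end{note}

\begin{lem}[cf.\ Terao~\cite{terao}]\label{lem:tb}
  Let $\delta=\eps^2$, where $1/\eps$ is a positive integer.  For every
  $H\subseteq E$ there is $z\in[0,1]^V$ with $z(V)+P_H(z)\le(1+\eps)\mu(H)$.
\end{lem}
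\begin{proof}
  By the Tutte--Berge formula~\cite[Theorem 24.1]{schrijver}, there is
  $U\subseteq V$ with $\mu(H)=|U|+\sum_K\lfloor|K|/2\rfloor$, where $K$ ranges
  over the components of $(V,H)-U$.  Call $K$ small if $|K|\le1/\eps$ and large
  otherwise.  Let $z$ be $1$ on $U$, $1/2$ on large components, and $0$ on small
  ones.  Only edges inside small components have positive deficit.  A small
  component adds at most
  $\lfloor|K|/2\rfloor+\delta\binom{|K|}2\le(1+\eps)\lfloor|K|/2\rfloor$ to
  $P_H(z)$.  A large one adds $|K|/2\le(1+\eps)\lfloor|K|/2\rfloor$ to $z(V)$.
\end{proof}

Every vector that our algorithms handle is rational, with a common denominator
$n^{O(1)}$.  A procedure is \emph{efficient} if it is deterministic and uses
$O(n\log n)$ bits, $O(1)$ word operations per edge during a pass, and polynomial
time otherwise.  So that procedures can be composed, they take a vector $r$ as
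input.  Informally, $r_v$ is the fraction of $v$ that takes part, and the rest of
$v$ has already been paid for.

\begin{defn}\label{def:robust}
  A ratio $\alpha\in(0,1)$ is \emph{$p$-robust} if, for all constants
  $\delta,\eps>0$, there is an efficient $p$-pass procedure that takes
  $r\in[0,1]^V$ and stores a set $H\subseteq E$ of $O(n)$ edges such that
  \begin{equation}\label{eq:robust}
    2\alpha\mu\le2\alpha\bar r+2\,r\cdot z+2P_H(z)+\eps
    \qquad\text{for all }z\in[0,1]^V.
  \end{equation}
\end{defn}

Scaling~\eqref{eq:robust} shows that any positive ratio below a $p$-robust one
is also $p$-robust.

\begin{lem}\label{lem:robust}
  If $\alpha$ is $p$-robust, then for every constant $\alpha'<\alpha$ there is
  an efficient $p$-pass $\alpha'$-approximation algorithm for maximum matching
  in general graphs.
\end{lem}
\begin{proof}
  Run the procedure with $r=\one$ and $\delta=\eps^2$, and return a maximum
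  matching of $H$.  Put the vector $z$ of Lemma~\ref{lem:tb}
  into~\eqref{eq:robust}.  Since $\mu\ge1$, we get
  $2\alpha\mu\le2(1+\eps)\mu(H)+\eps\mu$.  Now take $\eps$ small enough.
\end{proof}

\section{Analyzing One Greedy Flow}
\label{sec:greedy}
Let $k=\lceil5/\delta\rceil$.  Algorithm~\ref{alg:greedy} takes a rational
constant $a>0$ and vectors $p,q\in[0,1]^V$.

\begin{algorithm}[!ht]
  \caption{~$\Greedy(a,p,q)$, one pass\label{alg:greedy}}
  \begin{algorithmic}[1]
    \State Give each vertex $v$ tail capacity $ap_v$ and head capacity $q_v$;
    $B\gets\emptyset$.
    \For{each edge of the stream, and each of its two arcs $(u,v)$}
    \State $f\gets\min\{1/k,\ \text{remaining tail capacity of }u,\
    \text{remaining head capacity of }v\}$
    \State Send flow $f$ on $(u,v)$, reducing both capacities by $f$.
    \If{$f>0$} add $uv$ to $B$.
    \EndIf
    \EndFor
    \State $L\gets$ vertices with no tail capacity left; $R\gets$ vertices with
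    no head capacity left.
    \State Return $B$, $L$, $R$.
  \end{algorithmic}
\end{algorithm}

The total flow is at most $n$, so at most $kn$ arcs carry flow $1/k$.  Any other
arc with positive flow exhausts one of the $2n$ capacities.  Hence
$|B|\le(k+2)n$, and the procedure is efficient.

\begin{note}\label{obs:stored}
  If $(u,v)$ is an arc of $G$ with $u\notin L$ and $v\notin R$, then $uv\in B$.
\end{note}

\begin{lem}\label{lem:flow}
  For all $x\in[0,1]^V$ and $s\in(0,1)$,
  \begin{align}
    p(L\cup\{x>s\})&\le p(\{x>s\})+\frac1a\,q(\{x>1-s\})+\frac{N_x(B,s)}{ak},
    \label{eq:L}\\
    q(R\cup\{x>1-s\})&\le q(\{x>1-s\})+a\,p(\{x>s\})+\frac{N_x(B,s)}{k}.
    \label{eq:R}
  \end{align}
\end{lem}
\begin{proof}
  The vertices of $L\cap\{x<s\}$ send $a\,p(L\cap\{x<s\})$ units of flow.  At
  most $q(\{x>1-s\})$ units go to heads in $\{x>1-s\}$.  The rest travels on
  $s$-open arcs of $B$, each of which carries at most $1/k$.  This
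  proves~\eqref{eq:L}.  In the same way, the vertices of $R\cap\{x<1-s\}$
  receive $q(R\cap\{x<1-s\})$ units.  At most $a\,p(\{x>s\})$ units come from
  $\{x>s\}$, and the rest arrives on $s$-open arcs of $B$.
\end{proof}

\begin{lem}\label{lem:count}
  For all $A\subseteq A^*$, $x\in[0,1]^V$, and $s\in(0,1)$,
  \begin{align*}
    |A|\le{}&\sum_{(u,v)\in A}(2-p_u-q_v)+(1+a)\,p(\{x>s\})
      +\Big(1+\frac1a\Big)q(\{x>1-s\})\\
    &+N_x(B\cap M^*,s)+\Big(1+\frac1a\Big)\frac{N_x(B,s)}k.
  \end{align*}
\end{lem}
\begin{proof}
  Let $(u,v)\in A$.  If $u\in L\cup\{x>s\}$, count the arc as $(1-p_u)+p_u$.
  Otherwise, if $v\in R\cup\{x>1-s\}$, count it as $(1-q_v)+q_v$.  In the
  remaining case it is $s$-open, and $uv\in B\cap M^*$ by
  Observation~\ref{obs:stored}.  Tails are distinct and so are heads.  Therefore
  the terms $p_u$ add up to at most the left side of~\eqref{eq:L}, and the terms
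  $q_v$ to at most the left side of~\eqref{eq:R}.
\end{proof}

We use this lemma in two forms.  The first is for the first pass, and is the
case $A=A^*$ and $p=q=r$.

\begin{cor}\label{cor:first}
  Let $a\ge1$, and let $H_1$ contain the edges stored by $\Greedy(a,r,r)$.  For
  $x\in[0,1]^V$ put $X(t)=r(\{x>t\})$.  Then for $s\in(0,1)$,
  \[
    2\mu\le2\bar r+(1+a)X(s)+\Big(1+\frac1a\Big)X(1-s)+N_x(H_1\cap M^*,s)
    +\frac2kN_x(H_1,s).
  \]
\end{cor}

\begin{cor}\label{cor:last}
  Let $0<m\le0.8$, and let $H$ contain the edges stored by
  $\Greedy((1-m)/m,p,q)$.  For all $A\subseteq A^*$ and $z\in[0,1]^V$,
  \[
    |A|\le\sum_{(u,v)\in A}(2-p_u-q_v)+\frac{p\cdot z}m+\frac{q\cdot z}{1-m}
    +2P_H(z).
  \]
\end{cor}
\begin{proof}
  Here $1+a=1/m$ and $1+1/a=1/(1-m)\le5$.  Integrate Lemma~\ref{lem:count}, with
  $x=z$, over $s\in(0,1)$.  By Observation~\ref{obs:open}, its last two terms
  contribute at most $2d_z(B\cap M^*)+(10/k)d_z(B)\le2P_H(z)$.
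\end{proof}

\section{Choosing Capacities Between Passes}
\label{sec:choose}
Corollary~\ref{cor:last} offers a choice for each vertex $v$.  If $v$ has no tail
capacity it costs $1$, and if it has full tail capacity it costs $z_v/m$.  We
would like to pay the smaller amount, but $z$ depends on edges that we have not
stored yet.  The next lemma lets us make the choice in advance.

Let $\mathcal M\subset(0,1)$ be a fixed finite set of rational thresholds.  For
$\omega\in[0,1]^{V\times\mathcal M}$ define
\[
  T_{v,m}(z)=1-\omega_{v,m}+\omega_{v,m}\,\frac{z_v}m.
\]

\begin{lem}\label{lem:choose}
  Fix constants $\eps>0$ and $\kappa\in[0,2]$, with $\kappa$ rational.  There is
  a procedure $\Choose(H_1,r,\beta,\kappa)$, running in polynomial time and
  $O(n\log n)$ bits, that takes a set $H_1$ of $O(n)$ edges, $r\in[0,1]^V$, and
  $\beta\in[0,2]^{V\times\mathcal M}$.  It returns $x\in[0,1]^V$ and
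  $\omega\in[0,1]^{V\times\mathcal M}$ such that
  \begin{itemize}
  \item[(a)] $\omega_{v,m}=1$ if $x_v<m$, and $\omega_{v,m}=0$ if $x_v>m$;
  \item[(b)] for all $z\in[0,1]^V$,
    \[
      \sum_{v,m}\beta_{v,m}T_{v,m}(z)-2\,r\cdot z-\kappa P_{H_1}(z)\le
      \sum_{v,m}\beta_{v,m}\min\Big\{1,\frac{x_v}m\Big\}-2\,r\cdot x
      -\kappa P_{H_1}(x)+\eps.
    \]
  \end{itemize}
\end{lem}
\begin{proof}
  Denote the left side of (b) by $\Psi(\omega,z)$.  It is affine in $\omega$ and
  concave in $z$.  The function $\Phi(x)=\min_\omega\Psi(\omega,x)$ is concave,
  its minimum over $\omega$ is attained by any $\omega$ satisfying (a), and the
  right side of (b) is $\Phi(x)+\eps$.  Let $\xi>0$ be a sufficiently small
  multiple of $\eps/n$; in particular, distinct thresholds are more than $2\xi$
  apart.

  We find an approximate saddle point by projected gradient
  ascent~\cite{zinkevich}.  Start from $x^1=0$.  In step $i$, let
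  $\omega^i_{v,m}=\one[x^i_v<m]$, let $g^i$ be a supergradient of
  $\Psi(\omega^i,\cdot)$ at $x^i$, and let $x^{i+1}$ be $x^i+\tau g^i$ clipped
  to $[0,1]^V$.  We can read off such a $g^i$, with $\|g^i\|_1=O(n)$, from a
  matching of maximum deficit in $H_1$.  Edmonds' weighted matching algorithm
  finds this matching in polynomial time and $O(n)$ words.  For any
  $z\in[0,1]^V$,
  \[
    \|x^{i+1}-z\|_2^2\le\|x^i-z\|_2^2-2\tau\,g^i\cdot(z-x^i)+O(\tau^2n^2),
    \qquad
    \Psi(\omega^i,z)\le\Phi(x^i)+g^i\cdot(z-x^i).
  \]
  Let $\hat\omega$ and $\hat x$ be the averages over $I$ steps.  Summing the
  inequalities and using the concavity of $\Phi$,
  \begin{equation}\label{eq:gap}
    \Psi(\hat\omega,z)\le\Phi(\hat x)+\frac n{2\tau I}+O(\tau n^2)
    \le\Phi(\hat x)+\xi^2\qquad\text{for all }z,
  \end{equation}
  for suitable integers $1/\tau$ and $I$ of size $n^{O(1)}$.  The entries of all
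  the $g^i$ have one common denominator $n^{O(1)}$.  So the iterates and their
  running sums can be stored exactly in $O(n\log n)$ bits.

  It remains to enforce (a).  If $\hat x_v$ is within $\xi$ of a threshold, let
  $x_v$ be that threshold; otherwise let $x_v=\hat x_v$.  Set $\omega_{v,m}$ as
  (a) requires when $x_v\ne m$, and keep $\hat\omega_{v,m}$ when $x_v=m$.  If
  $x_v\ne m$, then $\hat x_v$ is on the same side of $m$ as $x_v$, at distance
  more than $\xi$.  Taking $z=\hat x$ in~\eqref{eq:gap} therefore gives
  \[
    \xi\sum_{v,m}\beta_{v,m}|\omega_{v,m}-\hat\omega_{v,m}|
    \le\Psi(\hat\omega,\hat x)-\Phi(\hat x)\le\xi^2.
  \]
  Thus $\Psi(\omega,z)\le\Psi(\hat\omega,z)+O(\xi)$ for every $z$.  Also
  $\Phi(\hat x)\le\Phi(x)+O(n\xi)$, since no entry moved by more than $\xi$.
  Together with~\eqref{eq:gap}, this proves (b).
\end{proof}

With $X(t)=r(\{x>t\})$ as before, we will use the identities
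\begin{equation}\label{eq:layer}
  r\cdot x=\int_0^1X(t)\,dt,\qquad
  \sum_vr_v\min\Big\{1,\frac{x_v}m\Big\}=\frac1m\int_0^mX(t)\,dt.
\end{equation}

\section{Improved Two Pass Algorithm}
\label{sec:two}
We now give the main algorithm.  Its parameters are
\[
  w_{0.3}=0.042,\quad w_{0.4}=0.144,\quad w_{0.5}=0.12,\quad
  \gamma=0.144,\quad c=25/9,\quad\kappa=1.1,
\]
together with three intervals $J_j$ and three pairs of slopes
$(\ell_j^+,\ell_j^-)$:
\begin{center}
  \begin{tabular}{|c|c|c|c|c|}
    \hline
    $j$ & $J_j$ & $\ell_j^+$ & $\ell_j^-$ &
    $\varphi_j:=\ell_j^+\ell_j^-/(\ell_j^++\ell_j^-)$\\
    \hline\hline
    $1$ & $(0.5,0.6)$ & $1.52$ & $1.22$ & $0.6767\ldots$\\
    $2$ & $(0.6,0.7)$ & $1.31$ & $0.698$ & $0.4553\ldots$\\
    $3$ & $(0.7,0.8)$ & $1.37$ & $0.558$ & $0.3965\ldots$\\
    \hline
  \end{tabular}
\end{center}
Let $a_j=\ell_j^+/\ell_j^->1$, so that $\varphi_j(1+a_j)=\ell_j^+$ and
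$\varphi_j(1+1/a_j)=\ell_j^-$.  The thresholds are
$\mathcal M=\{0.2,0.3,\ldots,0.8\}$.  Algorithm~\ref{alg:two} runs four greedy
flows in parallel in each pass.

\begin{algorithm}[!ht]
  \caption{~Two-pass procedure: input $r\in[0,1]^V$\label{alg:two}}
  \begin{algorithmic}[1]
    \State In the first pass, run $\Greedy(a,r,r)$ for each
    $a\in\{a_1,a_2,a_3,c\}$.
    \State Let $H_1$ be all edges stored so far, and let $L,R$ be the sets
    returned for $a=c$.
    \State For each vertex $v$, set
    \Statex \qquad $\beta_{v,0.3}=\beta_{v,0.7}=w_{0.3}r_v$,\quad
    $\beta_{v,0.4}=\beta_{v,0.6}=w_{0.4}r_v$,\quad $\beta_{v,0.5}=2w_{0.5}r_v$,
    \Statex \qquad $\beta_{v,0.8}=\gamma r_v\one[v\in L]$,\quad
    $\beta_{v,0.2}=\gamma r_v\one[v\notin R]$.
    \State $(x,\omega)\gets\Choose(H_1,r,\beta,\kappa)$;\quad
    $p^m_v\gets r_v\omega_{v,m}$ for all $v\in V$ and $m\in\mathcal M$.
    \State In the second pass, run
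    \Statex \qquad $\Greedy((1-m)/m,\,p^m,\,p^{1-m})$ for each
    $m\in\{0.3,0.4,0.5\}$, and
    \Statex \qquad $\Greedy(1/4,\,p,\,q)$, where $p_v=p^{0.8}_v\one[v\in L]$ and
    $q_v=p^{0.2}_v\one[v\notin R]$.\Comment{the mixed flow}
    \State Return the set $H$ of all edges stored in the two passes.
  \end{algorithmic}
\end{algorithm}

\subsection*{Three upper bounds on the optimum}
Fix $z\in[0,1]^V$.  For the vector $x$ that the algorithm computes, abbreviate
\[
  X(t)=r(\{x>t\}),\qquad N(s)=N_x(H_1,s),\qquad N^*(s)=N_x(H_1\cap M^*,s).
\]
The first bound comes from the first pass alone.  Multiply
Corollary~\ref{cor:first} for $a=a_j$ by $\varphi_j$ and integrate over $J_j$,
which has length $1/10$:
\begin{equation}\label{eq:one}
  \frac{\varphi_j}{10}(2\mu-2\bar r)\le\int_{J_j}\Big(\ell_j^+X(s)
  +\ell_j^-X(1-s)+\varphi_jN^*(s)+\frac{2\varphi_j}kN(s)\Big)ds.
\end{equation}
The second comes from the second pass.  Note that
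\begin{equation}\label{eq:split}
  1-p^m_v+p^m_vz_v/m=(1-r_v)+r_vT_{v,m}(z).
\end{equation}
So Corollary~\ref{cor:last} with $A=A^*$ gives, for $m\in\{0.3,0.4,0.5\}$,
\begin{equation}\label{eq:two}
  2\mu-2\bar r\le\sum_vr_v\big(T_{v,m}(z)+T_{v,1-m}(z)\big)+2P_H(z).
\end{equation}
The third uses both passes.  Define
\[
  h(t)=\frac54\int_{0.5}^{0.8}\one[t>s]\,ds
  +\frac{25}8\int_{0.6}^{0.8}\one[t>s]\,ds.
\]
Thus $h(0.5)=0$ and $h(0.8)=1$.  The slope $h'$ is $5/4$ on $J_1$ and $35/8$ on
$J_2\cup J_3$, and $h$ is constant on $[0,0.5]$ and on $[0.8,1]$.

\begin{lem}\label{lem:mixed}
  We have
  \begin{align*}
    2\mu-2\bar r\le{}&r(R)+\sum_{v\notin R}r_vT_{v,0.2}(z)
    +\sum_{u\in L}r_uT_{u,0.8}(z)+\sum_{u\notin L}r_uh(x_u)\\
    &+\int_{0.5}^{0.8}h'(s)N^*(s)\,ds+2P_H(z).
  \end{align*}
\end{lem}
\begin{proof}
  Split the arcs $(u,v)\in A^*$ into three classes: $A_1$ has $v\in R$; $A_2$
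  has $u\in L$ and $v\notin R$; and $A_3$ has $u\notin L$ and $v\notin R$.
  First,
  \[
    |A_1|\le|R|=\sum_{v\in R}(1-r_v)+r(R).
  \]
  Next, Corollary~\ref{cor:last} for the mixed flow, with $m=0.8$, gives
  \[
    |A_2|\le\sum_{(u,v)\in A_2}\big(2-p^{0.8}_u-p^{0.2}_v\big)
    +\sum_{u\in L}\frac{p^{0.8}_uz_u}{0.8}
    +\sum_{v\notin R}\frac{p^{0.2}_vz_v}{0.2}+2P_H(z).
  \]
  Finally, let $(u,v)\in A_3$.  We claim that
  \begin{equation}\label{eq:a3}
    1\le\big(1-r_u+r_uh(x_u)\big)+\big(1-p^{0.2}_v\big)
    +\int_{0.5}^{0.8}h'(s)\,\one[(u,v)\text{ is $s$-open under }x]\,ds.
  \end{equation}
  If $x_v>0.2$, then $p^{0.2}_v=0$ by Lemma~\ref{lem:choose}(a), and the second
  term is $1$.  If $x_v\le0.2$, then the arc is $s$-open whenever $x_u<s<0.8$.
  The integral then equals $1-h(x_u)$, and the first term is at least $h(x_u)$.
  This proves~\eqref{eq:a3}.  By Observation~\ref{obs:stored}, the edges behind
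  $A_3$ lie in $H_1\cap M^*$, so the integrals in~\eqref{eq:a3} add up to at
  most $\int h'N^*$.

  Now add the bounds for the three classes.  Tails are distinct and so are
  heads.  Hence each $u\in L$ contributes $1-p^{0.8}_u$ at most once, each
  $u\notin L$ contributes $1-r_u+r_uh(x_u)$ at most once, and each $v\notin R$
  contributes $1-p_v^{0.2}$ at most once.  These terms are nonnegative, so we
  may include all of them.  Identity~\eqref{eq:split} then gives the lemma.
\end{proof}

\subsection*{Combining the bounds}
Lemma~\ref{lem:choose}(b) will let us replace $T_{v,m}(z)$ by $\min\{1,x_v/m\}$.
After that replacement, the four vertex terms in Lemma~\ref{lem:mixed} add up to
$Q_R+Q_L$, where
\[
  Q_R=r(R)+\sum_{v\notin R}r_v\min\{1,5x_v\},\qquad
  Q_L=\sum_{u\in L}r_u\min\Big\{1,\frac{5x_u}4\Big\}+\sum_{u\notin L}r_uh(x_u).
\]
We bound these using the first-pass flow that produced $L$ and $R$.

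\begin{lem}\label{lem:Q}
  We have
  \begin{align*}
    Q_R&\le5\int_{0.8}^1\Big(X(1-s)+cX(s)+\frac{N(s)}k\Big)ds,\\
    Q_L&\le\frac54\int_{0.5}^{0.8}X(s)\,ds+\frac{25}8\int_{0.6}^{0.8}
    \Big(X(s)+\frac{X(1-s)}c+\frac{N(s)}{ck}\Big)ds.
  \end{align*}
\end{lem}
\begin{proof}
  Comparing the contributions of each vertex shows that
  $Q_R=5\int_{0.8}^1r(R\cup\{x>1-s\})\,ds$.  Apply~\eqref{eq:R} with $a=c$ and
  $p=q=r$.  For $Q_L$, note that
  \[
    \min\Big\{1,\frac{5t}4\Big\}\le\frac54\int_{0.5}^{0.8}\one[t>s]\,ds+\frac58
    \qquad\text{and}\qquad\frac58=\frac{25}8\int_{0.6}^{0.8}ds.
  \]
  Using this for vertices in $L$, and the definition of $h$ for the others,
  \[
    Q_L\le\frac54\int_{0.5}^{0.8}X(s)\,ds
    +\frac{25}8\int_{0.6}^{0.8}r(L\cup\{x>s\})\,ds.
  \]
  Now apply~\eqref{eq:L}.
\end{proof}

\begin{lem}\label{lem:tworobust}
  The ratio $0.6028$ is $2$-robust.
\end{lem}
\begin{proof}
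  Add the three inequalities~\eqref{eq:one}, the three
  inequalities~\eqref{eq:two} multiplied by $w_m$, and Lemma~\ref{lem:mixed}
  multiplied by $\gamma$.  Since $w_{0.3}+w_{0.4}+w_{0.5}+\gamma=0.45$, the
  total weight is
  \[
    \alpha=0.45+\frac{\varphi_1+\varphi_2+\varphi_3}{10}>0.6028.
  \]
  The terms in $P_H(z)$ add up to $0.9P_H(z)$.  By the choice of $\beta$, the
  terms in $T_{v,m}(z)$ add up to $\sum_{v,m}\beta_{v,m}T_{v,m}(z)$.  Bound this
  sum by Lemma~\ref{lem:choose}(b), and use $P_{H_1}(z)\le P_H(z)$ and
  $\kappa+0.9=2$.  We get
  \begin{equation}\label{eq:sum}
    2\alpha\mu\le2\alpha\bar r+2\,r\cdot z+2P_H(z)+\eps
    +\big(S-2\,r\cdot x-\kappa P_{H_1}(x)\big),
  \end{equation}
  where, by~\eqref{eq:layer},
  \begin{align*}
    S={}&\sum_{j=1}^3\int_{J_j}\Big(\ell_j^+X(s)+\ell_j^-X(1-s)
    +\big(\varphi_j+\gamma h'(s)\big)N^*(s)+\frac{2\varphi_j}kN(s)\Big)ds\\
    &+\sum_{m\in\{0.3,0.4,0.5\}}w_m\Big(\frac1m\int_0^mX(t)\,dt
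    +\frac1{1-m}\int_0^{1-m}X(t)\,dt\Big)+\gamma Q_R+\gamma Q_L.
  \end{align*}
  It suffices to show that $S\le2\,r\cdot x+\kappa P_{H_1}(x)$.  Substitute
  Lemma~\ref{lem:Q} and collect the terms in $X$, $N^*$, and $N$.

  Table~\ref{tab:2} lists the coefficient of $X(t)$.  It is $2$ throughout, so
  these terms add up to $2\,r\cdot x$.

  \begin{table}[h]
    \caption{The coefficient of $X(t)$ in the bound on $S$, by range of $t$.}
    \label{tab:2}
    \begin{center}
      \small
      \begin{tabular}{|l|c|c|c|c|c|c|c|c|}
        \hline
        Source & $0$--$0.2$ & $0.2$--$0.3$ & $0.3$--$0.4$ & $0.4$--$0.5$ &
        $0.5$--$0.6$ & $0.6$--$0.7$ & $0.7$--$0.8$ & $0.8$--$1$\\
        \hline\hline
        $\ell_j^\pm$ & & $0.558$ & $0.698$ & $1.22$ & $1.52$ & $1.31$ & $1.37$ &\\
        $m=0.3$ & $0.2$ & $0.2$ & $0.06$ & $0.06$ & $0.06$ & $0.06$ & &\\
        $m=0.4$ & $0.6$ & $0.6$ & $0.6$ & $0.24$ & $0.24$ & & &\\
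        $m=0.5$ & $0.48$ & $0.48$ & $0.48$ & $0.48$ & & & &\\
        $\gamma Q_R$ & $0.72$ & & & & & & & $2$\\
        $\gamma Q_L$ & & $0.162$ & $0.162$ & & $0.18$ & $0.63$ & $0.63$ &\\
        \hline
        Total & $2$ & $2$ & $2$ & $2$ & $2$ & $2$ & $2$ & $2$\\
        \hline
      \end{tabular}
    \end{center}
  \end{table}

  The functions $N^*(s)$ and $N(s)$ occur only for $s>1/2$.  The coefficient of
  $N^*(s)$ is $\varphi_1+0.18$ on $J_1$, $\varphi_2+0.63$ on $J_2$, and
  $\varphi_3+0.63$ on $J_3$; each is less than $\kappa=1.1$.  The coefficient of
  $N(s)$ is at most $(2\varphi_j+0.162)/k$ on $J_j$, and it is $0.72/k$ on
  $(0.8,1)$; each is less than $2/k\le\kappa\delta$.  By
  Observation~\ref{obs:open}, these terms add up to at most
  \[
    \kappa\,d_x(H_1\cap M^*)+\kappa\delta\,d_x(H_1)\le\kappa P_{H_1}(x).
  \]
  So the last bracket in~\eqref{eq:sum} is at most $0$, and~\eqref{eq:robust}
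  holds.  The procedure makes eight calls to $\Greedy$ and one to $\Choose$, so
  it is efficient and stores $O(n)$ edges.
\end{proof}

Our main result follows from Lemmas~\ref{lem:robust} and~\ref{lem:tworobust}.

\begin{theorem}\label{thm:two}
  There is a deterministic two-pass $0.602$-approximation algorithm for maximum
  matching in general graphs.  It uses $O(n\log n)$ bits, $O(1)$ time per edge
  during each pass, and polynomial time after each pass.
\end{theorem}

\section{Multi Pass Algorithm}
\label{sec:multi}
Because Definition~\ref{def:robust} allows any vector $r$, a robust procedure
can take the place of the second-pass flows.  Algorithm~\ref{alg:multi} does
this.  It puts one new pass in front of a $p$-pass procedure with ratio $\alpha$,
and it uses the single threshold $\alpha$.

\begin{algorithm}[!ht]
  \caption{~Adding a pass, with parameter $W$: input
    $r\in[0,1]^V$\label{alg:multi}}
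  \begin{algorithmic}[1]
    \State In the first pass, run $\Greedy(1,r,r)$ and $\Greedy(2/W,r,r)$; let
    $H_1$ be the stored edges.
    \State $\mathcal M\gets\{\alpha\}$;\quad
    $\beta_{v,\alpha}\gets(2-W)\alpha r_v$ for all $v$.
    \State $(x,\omega)\gets\Choose(H_1,r,\beta,W)$;\quad
    $r'_v\gets r_v\omega_{v,\alpha}$ for all $v$.
    \State Run the $p$-pass procedure for $\alpha$ on input $r'$.
    \State Return the set $H$ of all stored edges.
  \end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:step}
  Let $\alpha\in[1/2,1)$ and $W\in(0,2)$ be rational.  If $\alpha$ is
  $p$-robust, then
  \[
    \alpha'=\alpha-\frac W4+\frac{2W(1-\alpha)}{2+W}
  \]
  is $(p+1)$-robust.
\end{lem}
\begin{proof}
  Fix $z$, define $X$, $N$, and $N^*$ as in Section~\ref{sec:two}, and let
  $\lambda=1-W/2$.  We have
  $\alpha(1-r'_v)+r'_vz_v=\alpha(1-r_v)+\alpha r_vT_{v,\alpha}(z)$.  So
  multiplying~\eqref{eq:robust} for the inner procedure by $\lambda$ gives
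  \[
    \lambda\alpha(2\mu-2\bar r)\le\sum_v\beta_{v,\alpha}T_{v,\alpha}(z)
    +(2-W)P_H(z)+\eps.
  \]
  By Lemma~\ref{lem:choose}(b) and~\eqref{eq:layer},
  \begin{equation}\label{eq:inner}
    \lambda\alpha(2\mu-2\bar r)\le2\,r\cdot z+2P_H(z)+2\eps
    +(2-W)\int_0^\alpha X(t)\,dt-2\,r\cdot x-WP_{H_1}(x).
  \end{equation}
  Now integrate Corollary~\ref{cor:first} over $s\in(1/2,1)$.  On $(1/2,\alpha)$
  use $a=1$ with weight $W/2$; then $X(s)$ and $X(1-s)$ both get coefficient
  $W$.  On $(\alpha,1)$ use $a=2/W$ with weight $2W/(2+W)$; then $X(s)$ gets
  coefficient $2$ and $X(1-s)$ gets coefficient $W$.  Both weights are at most
  $W$, so by Observation~\ref{obs:open} the terms in $N^*$ and $N$ add up to at
  most $WP_{H_1}(x)$.  Hence
  \[
    \Big(\frac W2\Big(\alpha-\frac12\Big)+\frac{2W(1-\alpha)}{2+W}\Big)
    (2\mu-2\bar r)\le W\int_0^\alpha X(t)\,dt+2\int_\alpha^1X(t)\,dt
    +WP_{H_1}(x).
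  \]
  Add this to~\eqref{eq:inner}.  The terms that depend on $x$ cancel, and the
  weights on the left add up to $\alpha'$.  This is~\eqref{eq:robust} for
  $\alpha'$, with $2\eps$ in place of the arbitrary constant $\eps$.
\end{proof}

Corollary~\ref{cor:last} with $m=1/2$ and $p=q=r$ shows that $1/2$ is
$1$-robust.  Starting there and letting $W$ approach $2\sqrt2-2$,
Lemma~\ref{lem:step} recovers the two-pass ratio $2-\sqrt2$ of~\cite{abr}.
Starting from Lemma~\ref{lem:tworobust} gives more.

\begin{theorem}\label{thm:multi}
  There are deterministic algorithms for maximum matching in general graphs with
  ratio $0.636$ in three passes, $0.657$ in four passes, and $0.672$ in five
  passes.  They have the space and time bounds of Theorem~\ref{thm:two}.
\end{theorem}
\begin{proof}
  Apply Lemma~\ref{lem:step} three times.  For $\alpha=0.6028$ and $W=1/2$ we get
  $\alpha'=3\alpha/5+11/40>0.6366$.  For $\alpha=0.6366$ and $W=2/5$ we get
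  $\alpha'=2\alpha/3+7/30>0.6577$.  For $\alpha=0.6577$ and $W=1/3$ we get
  $\alpha'=5\alpha/7+17/84>0.6721$.  Lemma~\ref{lem:robust} turns each of these
  robust ratios into the stated algorithm.
\end{proof}

\end{document}
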